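\documentclass[twocolumn,amsmath,amssymb,10pt,prd]{revtex4}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hs}{H_{\rm s}}
\newcommand{\cHs}{\mathcal{H}_{\rm s}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Anomaly-free holonomy corrections at every order of perturbation theory\\
in Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The holonomy-corrected constraints of Loop Quantum Cosmology are known to form a closed algebra, deformed by a factor $\Omega=1-2\rho/\rho_c$, for linear perturbations of a flat background. We prove that these constraints extend to all orders, for any spatial curvature and any potential, around every background whose scalar field is not constant. The counterterms are local, begin at cubic order, vanish in the classical limit, and are smooth at the bounce and at the change of signature. The cubic one is given explicitly. At every order the structure function defines a covariant inverse space-time metric, and in the comoving gauge the whole expansion follows from a Hamiltonian in closed form. We also find a generally covariant action which reproduces the flat background and the deformed linear equations away from $\rho=\rho_c/2$, from the bounce and from turning points of the field.
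\end{abstract}

\maketitle

\paragraph*{\bf Introduction--}
Loop Quantum Cosmology (LQC) applies the methods of Loop Quantum Gravity to homogeneous space-times (see \cite{review} for a review). The connection enters its Hamiltonian constraint through holonomies, which are bounded. As a result the energy density $\rho$ of a flat universe cannot exceed a critical value $\rho_c$, and a contracting universe bounces.

To compare this scenario with observations one has to add inhomogeneities, and the corrected constraints must then remain first class. Cailleteau, Barrau, Grain and Vidotto \cite{CBGV}, building on \cite{vector,scalar}, showed that one Hamiltonian achieves this for linear scalar, vector and tensor perturbations of a flat background. Its algebra differs from that of general relativity (GR) by a factor $\Omega=1-2\rho/\rho_c$. That Hamiltonian stops at quadratic order. It does not determine non-Gaussianities, and it leaves open whether the linear theory is the beginning of any consistent expansion.

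In this article we prove that it is, provided that the background scalar field is not constant. We keep the phase space, the diffeomorphism constraint and the quadratic Hamiltonian of \cite{CBGV}, and construct local counterterms which close the algebra at all higher orders. No decomposition into modes is used, so the couplings between scalars, vectors and tensors are included. The background may be flat, closed or open.\\

\paragraph*{\bf Theoretical framework--}
Constraints are anomaly-free when each of their Poisson brackets is a combination of constraints. If the diffeomorphism constraint $D$ is the classical one and the Hamiltonian constraint $H$ is spatially covariant, only one bracket is in question. We shall bring it to the form
\begin{equation}\label{goal}
\{H[N],H[M]\}=D[\beta^{ij}\omega_j]+Q(N,M),
\end{equation}
where $\omega_j=N\partial_jM-M\partial_jN$ and $Q$ is at least quadratic in the constraints. In GR, $Q=0$ and $\beta^{ij}$ is the inverse spatial metric $q^{ij}$. In \cite{CBGV}, Eq.~\eqref{goal} holds at lowest order with $\beta^{ij}=\Omega q^{ij}$.

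The linear theory has since been extended to combined inverse-volume and holonomy corrections \cite{CLB}, to general holonomy functions \cite{HanLiu}, to counterterms depending on the matter variables \cite{DBM} and, for Euclidean gravity, to derivative counterterms \cite{WBM}. Bojowald, D\'\i az and Duque \cite{BDD1,BDD2} added the requirement that $\beta^{ij}$ be part of a covariant space-time metric. All these works truncate the Hamiltonian at quadratic order. Bispectra have been computed in other approaches to LQC \cite{ABS,PSW}, and the need for a second-order effective constraint algebra is pointed out in \cite{PSW}.

Nonlinear constraints have been studied within restricted classes. Rigidity results apply to pure gravity with an ultralocal kinetic term \cite{GS,ABN}. Deformed scalar-tensor constraints without derivatives of the momenta were derived in \cite{CS}. Our counterterms lie outside these classes, since they couple gradients of the matter field to derivatives of the gravitational momenta. Covariant actions which reproduce the LQC background are also known \cite{LLNW,dH,AG}, but the background does not determine the perturbations.

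Our method combines known ideas. A scalar field can serve as a clock \cite{KR}, and its perturbation can restore invariance under changes of slicing \cite{EFT}. An anomaly obeys a consistency condition, and can be integrated with the help of a field that shifts under the symmetry \cite{WZ}. Gauge theories can be deformed order by order \cite{BH}, and the integration uses the homotopy formula of the calculus of variations \cite{Olver}. What has to be shown is that this works on the given phase space, with local and background-independent counterterms, and that it leads to \eqref{goal} with a covariant $\beta^{ij}$.\\

\paragraph*{\bf Perturbations--}
We solve the Gauss constraint and use the metric $q_{ij}$, with momentum
\begin{equation}
\pi^{ij}=\frac{\sqrt q}{2\kappa}\,(K^{ij}-Kq^{ij}),\qquad K_{ij}=b\,q_{ij}+\sigma_{ij},
\end{equation}
where $\kappa=8\pi G$ and $\sigma_{ij}$ is traceless. The scalar field $\varphi$ has momentum $\sqrt q\,P$ and a smooth potential $V$. We write $\nabla$, $R$ and $S_{ij}$ for the covariant derivative, scalar curvature and traceless Ricci tensor of $q_{ij}$. The sign $\int$ without a measure means $\int d^3x\sqrt q$. Either space is compact or the lapses have compact support.

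The flat background variables of \cite{CBGV} give $b=\bar k/\sqrt{\bar p}$, and the holonomy angle is $\bar\mu\gamma\bar k=\lambda b$ with constant $\lambda$. We set
\begin{equation}\label{f}
f(b)=\frac{\sin^2\lambda b}{\lambda^2},\qquad \Omega(b)=\frac{f''}{2}=\cos2\lambda b .
\end{equation}
The proof of closure holds for any smooth $f$, with $\Omega=f''/2$. Define also
\begin{equation}
\epsilon=\rho-\frac{6f+R}{2\kappa},\qquad \rho=\frac{P^2}{2}+V .
\end{equation}
A \emph{background} is a set of homogeneous and isotropic data obeying the Friedmann constraint $\epsilon=0$. It is locally determined by $z=(b,\varphi,P)$. In proper time its Hubble rate is $f'/2$, and
\begin{gather}
\dot\varphi=P,\qquad \dot P=-\tfrac32f'P-V',\nonumber\\
\dot b=\tfrac{\kappa}{3}(V-P^2)-f .\label{bg}
\end{gather}
Below, $\dot P$ and $\dot b$ always denote these functions of $z$. For $R=0$ one has $\Omega=1-2\rho/\rho_c$ with $\rho_c=3/\kappa\lambda^2$. We work on the open set
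\begin{equation}
U=\{z:\ P\neq0\ \text{ or }\ V'(\varphi)\neq0\}.
\end{equation}
By uniqueness of solutions of \eqref{bg}, a trajectory with a point outside $U$ has constant $\varphi$. Every other trajectory lies entirely in $U$.

The departure from a background is measured by the \emph{small tensors}
\begin{equation}
\epsilon,\quad \sigma_{ij},\quad S_{ij},\quad \nabla_iz
\end{equation}
and their covariant derivatives. A \emph{local tensor} is a finite sum of products of small tensors and of the metric, with contractions, whose coefficients are smooth functions of the local value $z(x)\in U$. It is $O(n)$ if every term has at least $n$ small factors. These definitions refer to no particular background.

At a point, the Taylor coefficients of the data in Riemann normal coordinates are freely parametrized by $z$ and by variables $y$: the components of $\epsilon$, $\sigma_{ij}$, $S_{ij}$, and of the suitably symmetrized derivatives of $K_{ij}$, $\varphi$, $P$ and the curvature \cite{Epstein}. The backgrounds are given by $y=0$, and local tensors are polynomials in $y$. Hence $X=O(n)$ exactly when $X$ vanishes to order $n$ at $y=0$.

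The \emph{leading part} $X^{(n)}$ of such an $X$ is its $n$-th order term around the background $z$. It is obtained by linearizing each small factor and holding $z$ constant. It vanishes for all $z$ if and only if $X=O(n+1)$, and taking leading parts commutes with $\nabla$.

A functional derivative removes at most one small factor. For $n,k\geq1$ this gives
\begin{equation}\label{count}
\Big\{O(n),\int N\,O(k)\Big\}=O(n+k-2),
\end{equation}
while for $n=0$ the bracket is $O(k-1)$.

An integral which is multilinear in several lapses has a unique form in which the first lapse is undifferentiated and the derivatives of the others are symmetrized. Statements about such an integral refer to the coefficients of this form.\\

\paragraph*{\bf Constraints--}
We first write the constraints of \cite{CBGV} without splitting the fields into a background and a perturbation.

\paragraph*{Diffeomorphism constraint--}
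We use the classical expression $D[N^i]=\int N^i\cD_i$, with
\begin{equation}\label{D}
\kappa\,\cD_i=2\nabla_ib-\nabla^j\sigma_{ij}+\kappa P\,\nabla_i\varphi .
\end{equation}
It generates Lie derivatives. For $H[N]=\int N\cH$, with $\cH$ any local scalar, we therefore have
\begin{align}
\{D[\vec N],D[\vec M]\}&=D\big[[\vec N,\vec M]\big],\nonumber\\
\{D[\vec N],H[M]\}&=H[N^i\partial_iM].\label{DH}
\end{align}

\paragraph*{Hamiltonian constraint--}
Our starting point is $\Hs[N]=\int N\cHs$, where
\begin{equation}\label{seed}
\cHs=\epsilon+\frac{\Omega(b)}{2\kappa}\,s,\qquad
s=\sigma^2+\kappa(\nabla\varphi)^2
\end{equation}
and $\sigma^2=\sigma_{ij}\sigma^{ij}$. It generates \eqref{bg}, and for $f=b^2$ it is the constraint of GR.

To compare it with \cite{CBGV,scalar}, write the densitized triad and its conjugate as the matrices $\bar p(1+\mathsf e)$ and $\sqrt{\bar p}\,(\bar b+\mathsf k)$. Then $\sqrt q=\bar p^{3/2}J$ with $J^2=\det(1+\mathsf e)$, and $K_i{}^j=(\bar b+\mathsf k)(1+\mathsf e)/J$. Up to cubic terms,
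\begin{equation*}
\Omega\sigma^2-6f=\bar\Omega\,(K_{ij}K^{ij}-K^2)-2c_1K-6c_0,
\end{equation*}
with $c_1=\bar f'-2\bar b\bar\Omega$ and $c_0=\bar f-\bar b\bar f'+\bar b^2\bar\Omega$. Expanding to second order, and omitting the bars on the right, we find
\begin{align}
J(\Omega&\sigma^2-6f)=-6f-2f'\tr\mathsf k-(3f-bf')\tr\mathsf e\nonumber\\
&+\Omega\big[\tr\mathsf k^2-(\tr\mathsf k)^2\big]-2(f'-b\Omega)\tr(\mathsf{ke})\nonumber\\
&-\tfrac12(3bf'-3f-2b^2\Omega)\big[\tr\mathsf e^2-\tfrac12(\tr\mathsf e)^2\big].
\end{align}
In the notation of \cite{scalar}, $\mathbb K[1]^2=\bar pf$ and $\mathbb K[2]=\sqrt{\bar p}\,f'/2$. The coefficients above are then those of Eq.~(9) of that paper, with the counterterms of its Eqs.~(51)--(60). There too the curvature term is classical, and the gradient energy of the field is multiplied by $\Omega$. So $\Hs$ reproduces the Hamiltonian of \cite{CBGV} through second order.

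The bracket of $\Hs$ with itself can be computed exactly. Only terms with a differentiated lapse survive antisymmetrization. These are
\begin{align}
\frac{\delta\Hs[N]}{\delta q_{ij}}&=-\frac{\sqrt q}{2\kappa}(\nabla^i\nabla^j-q^{ij}\nabla^2)N+\dots,\label{dq}\\
\frac{\delta\Hs[N]}{\delta\varphi}&=-\sqrt q\,\Omega\,\nabla^i\varphi\nabla_iN+\dots\nonumber
\end{align}
They multiply $\{q_{ij},\Hs[M]\}=2Mk_{ij}$ and $\{\varphi,\Hs[M]\}=MP$, where
\begin{equation*}
k_{ij}=\Omega\sigma_{ij}+\big(\tfrac12f'-\tfrac1{12}\Omega's\big)q_{ij}.
\end{equation*}
After one integration by parts the bracket equals $\int\omega^i[\Omega P\nabla_i\varphi-(\nabla^jk_{ij}-\nabla_ik)/\kappa]$, that is
\begin{multline}\label{seedbr}
\{\Hs[N],\Hs[M]\}=D[\Omega\,\omega^i]\\
-\frac1\kappa\int\omega^i\Big[\Omega'\sigma_{ij}\nabla^jb+\tfrac16\nabla_i(\Omega's)\Big].
\end{multline}
The second line is $O(2)$, and multiplies $\omega^i$. This recovers the linear closure of \cite{CBGV}, now for any spatial curvature, and displays the anomaly that the linear theory does not see.

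We shall need one more property, valid for any $\cH=\cHs+O(3)$. For $r=1,2$, let $I^r$ be the set of local tensors in which each term has $r$ factors taken from $\cH$, $\cD_i$ and their derivatives. Let $I_0^r$ be the analogous set of leading parts, built from the linearized constraints. We write $I=I^1$ and $I_0=I_0^1$. Then, for $X=O(n)$,
\begin{equation}\label{reg}
X\in I^r+O(n+1)\iff X^{(n)}\in I_0^r .
\end{equation}

To see this, take a perturbation with $\delta z=0$ and $\delta q_{ij}=2\psi q_{ij}$. The linearized constraints are $(2\nabla^2\psi+R\psi)/\kappa$ and $-\nabla^j\sigma_{ij}/\kappa$. Equations prescribing them can be solved for $\partial_3^2\psi$ and $\partial_3\sigma_{i3}$, so their Taylor coefficients at a point are independent. The symmetrized derivatives of $\cH$ and $\cD_i$ can thus replace part of the $y$, by a change of variables which is smooth in $z$ and invertible order by order. In the new variables $I^r$ consists of the terms of degree at least $r$ in this subset, and \eqref{reg} follows. The coefficients are made covariant by averaging over $O(3)$, and those of the $I^r$ part can be taken to be $O(n-r)$.\\

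\paragraph*{\bf Quantum corrections--}
We now construct the counterterms.

\paragraph*{The clock--}
Let $\cH=\cHs+O(3)$ and $X=O(n)$ with $n\ge1$. By \eqref{count}, $\{X,H[N]\}$ is $O(n-1)$. Its leading part is $\delta_NX^{(n)}$, where $\delta_N$ is the gauge transformation of the linear theory: it shifts each small tensor by its bracket with $\Hs[N]$, evaluated on the background. From \eqref{bg} and \eqref{dq},
\begin{gather}
\delta_N\sigma_{ij}=\nabla_i\nabla_jN-\tfrac13q_{ij}\nabla^2N,\nonumber\\
\delta_N\nabla_ib=\dot b\,\nabla_iN+\tfrac13\nabla_i\nabla^2N,\label{lin}\\
\delta_N\nabla_i\varphi=P\,\nabla_iN,\qquad \delta_N\nabla_iP=\dot P\,\nabla_iN.\nonumber
\end{gather}
The shifts do not depend on the perturbation, so the $\delta_N$ commute. A constant lapse maps backgrounds to backgrounds, so only derivatives of $N$ occur. The linearized constraints are invariant, because the brackets \eqref{DH} and \eqref{seedbr} vanish on backgrounds.

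Fix $P_0>0$ and a smooth function $\ell(P)$ which is nonzero at $P=0$ and vanishes for $|P|\geq P_0$. The local tensor
\begin{equation}\label{tau}
\tau_i=\frac{P\,\nabla_i\varphi+\ell^2\dot P\,\nabla_iP}{P^2+\ell^2\dot P^2}
\end{equation}
is smooth on all of $U$. In the linear theory $\tau_i=\nabla_iT$, where $T$ is a combination of $\delta\varphi$ and $\delta P$ obeying
\begin{equation}
\delta_NT=N .
\end{equation}
Each linearized small tensor splits as $y=(y-\delta_Ty)+\delta_Ty$. The first part is gauge invariant, and the second is linear in $\tau_i$ and its derivatives. Leading parts are therefore polynomials in invariants and in derivatives of $T$, and $\delta_N$ is the variation with respect to $T$. On a term of degree $m$ in $T$, $\delta_T$ acts as multiplication by $m$. The sets $I_0^r$ are generated by invariants, so they are preserved by $\delta_N$ and by the decomposition in $m$.

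\paragraph*{The cubic counterterm--}
Let $\theta=\nabla^i\tau_i$ and
\begin{equation}\label{beta1}
\beta_1^{ij}=\big(\Omega-\tfrac13\Omega'\theta\big)q^{ij}.
\end{equation}
On a background, $\{\Omega,\Hs[N]\}=\Omega'(\dot bN+\frac13\nabla^2N)$. The second term of \eqref{beta1} cancels the $\nabla^2N$, so that
\begin{equation}\label{B2}
\{\beta_1^{ij},\Hs[N]\}=N\,(\Omega'\dot b-\Omega f')\,q^{ij}+O(1).
\end{equation}
By \eqref{seedbr}, the leading part of $\{\Hs[N],\Hs[M]\}-D[\beta_1^{ij}\omega_j]$ is $-(\Omega'/\kappa)\int\omega^iY_i$, with
\begin{equation}
Y_i=\sigma_{ij}\nabla^jb+\tfrac16\nabla_is-\tfrac{\kappa}{3}\theta\,\cD_i .
\end{equation}
Write $\langle v\rangle_{ij}=\nabla_{(i}v_{j)}-q_{ij}\nabla^lv_l$, and define
\begin{align*}
\Sigma_{ij}&=\sigma_{ij}-\nabla_{(i}\tau_{j)}+\tfrac13\theta q_{ij},\\
B_i&=\nabla_ib-\dot b\,\tau_i-\tfrac13\nabla_i\theta .
\end{align*}
Both are invariant under \eqref{lin}. The anomaly is removed by adding $\cH_3=\Omega'\eta_3/\kappa$ to $\cHs$, where
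\begin{align}
\eta_3={}&-\tfrac16\theta s+\tfrac1{27}\theta^3+\Sigma_{ij}\tau^i\big(B^j+\tfrac12\dot b\,\tau^j\big)\nonumber\\
&+\tfrac13\langle\tau\rangle_{ij}\tau^i\big(2B^j+\dot b\,\tau^j\big)-\tfrac16\langle B\rangle_{ij}\tau^i\tau^j .\label{cubic}
\end{align}

Indeed, at leading order $\cH_3$ changes the bracket by $\int(N\delta_M\cH_3-M\delta_N\cH_3)$. Self-adjoint operators acting on the lapse drop out of this expression. It is therefore enough to show that $\delta_M\eta_3\simeq Y^i\nabla_iM$, where $\simeq$ allows the replacement of $Z^{ij}\nabla_i\nabla_jM$ by $-\nabla_jZ^{ij}\,\nabla_iM$ for symmetric $Z^{ij}$. The first two terms of \eqref{cubic} contribute to the coefficient of $\nabla^iM$ the vector
\begin{multline*}
\tfrac16\nabla_is+\tfrac13\nabla^j(\theta\sigma_{ij})-\tfrac\kappa3P\theta\nabla_i\varphi-\tfrac29\theta\nabla_i\theta\\
=Y_i-\big(\Sigma_{ij}+\langle\tau\rangle_{ij}\big)\big(B^j+\dot b\,\tau^j\big).
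\end{multline*}
The third term contributes $\Sigma_{ij}(B^j+\dot b\tau^j)$. In the linear theory $\tau_i$ and $B_i$ are gradients, and for any gradient $v_i$,
\begin{equation*}
\langle\nabla M\rangle_{ij}\tau^iv^j\simeq\tfrac12\big(\langle\tau\rangle_{ij}v^j+\langle v\rangle_{ij}\tau^j\big)\nabla^iM .
\end{equation*}
The fourth term thus contributes $\langle\tau\rangle_{ij}(B^j+\dot b\tau^j)+\frac13\langle B\rangle_{ij}\tau^j$. The fifth contributes $-\frac13\langle B\rangle_{ij}\tau^j$. The sum is $Y_i$, as required.

\paragraph*{Two integration formulas--}
The higher orders rest on two statements about leading parts. In both, $\delta$ acts on the coefficients and not on the lapses. By linearity we may assume that the coefficients have a definite degree $m$ in $T$.

(a) \emph{Let $\alpha(N)$ be a tensor linear in the derivatives of $N$, with $(\delta_M\alpha)(N)-(\delta_N\alpha)(M)\in I_0$. Then $\alpha(N)=\delta_N\chi$ modulo $I_0$, where $\chi=\alpha(T)/(m+1)$.}

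This follows from $\delta_N[\alpha(T)]=\alpha(N)+(\delta_N\alpha)(T)$, since the last term equals $(\delta_T\alpha)(N)=m\,\alpha(N)$ modulo $I_0$.

(b) \emph{Let $\equiv$ denote equality modulo $I_0^2$. Let $\cA(N,M)=\int N\,AM$ be antisymmetric, where $A$ is a differential operator, and suppose that}
\begin{equation}\label{WZ}
(\delta_L\cA)(N,M)+\text{cyclic}\equiv0 .
\end{equation}
\emph{Then there is a scalar $\eta$, one order higher than $A$, such that}
\begin{equation}\label{exact}
\int(N\delta_M\eta-M\delta_N\eta)\equiv\cA(N,M).
\end{equation}
\emph{Every term of $\eta$ contains $\tau_i$ or one of its derivatives, and none contains an undifferentiated $T$.}

Equation \eqref{WZ} is an identity for coefficients. We may take $N$ of compact support and substitute any functions for $L$ and $M$. With $L=T$ it reads
\begin{equation}\label{LT}
m\,\cA(N,M)+(\delta_N\cA)(M,T)+(\delta_M\cA)(T,N)\equiv0 .
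\end{equation}
By antisymmetry it follows that
\begin{equation}\label{naive}
\delta_M[\cA(N,T)]-\delta_N[\cA(M,T)]\equiv(m+2)\,\cA(N,M).
\end{equation}
So $AT/(m+2)$ solves \eqref{exact}. However, $AT$ contains the term $wT$, with $w=A1$, and this is not the leading part of a local tensor. It has to be removed.

Write $A=w+\sum_{k\geq1}A^{i_1\dots i_k}\nabla_{i_1}\cdots\nabla_{i_k}$. The relation $A^\dagger1=-w$ gives
\begin{equation*}
w=-\tfrac12\sum_{k\geq1}(-1)^k\nabla_{i_k}\cdots\nabla_{i_1}A^{i_1\dots i_k}=\nabla_ij^i ,
\end{equation*}
which defines a covariant current $j^i$. Set $W=-j^i\tau_i/(m+1)$, and define the operator $\Lambda$ by $\Lambda N=\delta_NW$. For $M=1$, Eq.~\eqref{LT} becomes $\int T\,\delta_Nw\equiv m\int Nw$. Hence
\begin{equation*}
\int\Lambda N=\frac1{m+1}\int(Nw+T\delta_Nw)\equiv\int Nw ,
\end{equation*}
that is, $\Lambda^\dagger1\equiv w$. The scalar $W+\Lambda^\dagger T$ is the functional derivative of $\int TW$ with respect to $T$. It gives zero when substituted for $\eta$ in \eqref{exact}, because the variations commute. Therefore
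\begin{equation}\label{eta}
\eta=\frac{(A-\Lambda^\dagger)T-W}{m+2}
\end{equation}
also solves \eqref{exact}. The coefficient of the undifferentiated $T$ is now proportional to $w-\Lambda^\dagger1\in I_0^2$. Deleting that term does not affect \eqref{exact}, and (b) is proved.

\paragraph*{All orders--}
Let $n\geq2$. Suppose that we have a local scalar $\cH=\cHs+O(3)$ and a symmetric local tensor $\beta^{ij}$ such that
\begin{align}
\{H[N],H[M]\}&=D[\beta^{ij}\omega_j]+Q+\cA(N,M),\label{An}\\
\{\beta^{ij},H[N]\}&\in N\dot\beta^{ij}+I+O(n-1).\label{Bn}
\end{align}
Here $Q\in I^2$ and $\cA=O(n)$ are antisymmetric in the lapses, and $\dot\beta^{ij}$ is some local tensor. By \eqref{seedbr} and \eqref{B2}, this holds for $n=2$ with $\cHs$ and $\beta_1^{ij}$. We raise $n$ by one, in two steps.

In the first step we insert \eqref{An} into the Jacobi identity for $H[N]$, $H[M]$ and $H[L]$. By \eqref{DH},
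\begin{multline*}
\{D[\beta^{ij}\omega_j],H[L]\}=H[\beta^{ij}\omega_j\partial_iL]\\
+D\big[\{\beta^{ij},H[L]\}\,\omega_j\big].
\end{multline*}
The cyclic sum of the first term vanishes because $\beta^{ij}$ is symmetric. The cyclic sum of $L\omega_j$ vanishes as well. By \eqref{Bn}, the second term therefore contributes an element of $I^2+O(n)$. Next, \eqref{DH} and \eqref{An} give $\{I,H[L]\}\subset I+O(n)$, so $\{Q,H[L]\}\in I^2+O(n+1)$. The Jacobi identity reduces to
\begin{equation*}
\{\cA(N,M),H[L]\}+\text{cyclic}\ \in\ I^2+O(n).
\end{equation*}
The left side is $O(n-1)$. By \eqref{reg}, the leading part $\cA^{(n)}$ obeys \eqref{WZ}.

Take $\eta$ from (b), and let $\cH_{n+1}$ be $-\eta$ with each linearized tensor replaced by the full one. This is a local scalar of order $n+1$. Add it to $\cH$. Its bracket with itself is $O(2n)$. By \eqref{exact}, its cross terms with $H$ cancel $\cA^{(n)}$ up to an element of $I_0^2$, which \eqref{reg} allows us to absorb into $Q$. Replacing the old constraint by the new one in $Q$ and in \eqref{Bn} costs only $O(n+1)$. Thus \eqref{An} now holds with $\cA=O(n+1)$. Equation \eqref{Bn} still holds, since by \eqref{count} the new term changes its left side by $O(n)$.

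In the second step we correct $\beta^{ij}$. Let $\alpha^{ij}(N)$ be the $O(n-1)$ term of \eqref{Bn}. We move its part without derivatives of $N$ into $\dot\beta^{ij}$. Consider the Jacobi identity
\begin{multline*}
\{\{\beta^{ij},H[N]\},H[M]\}-(N\leftrightarrow M)\\
=\{\beta^{ij},\{H[N],H[M]\}\}
\end{multline*}
at a point where $N=M=0$. Up to $I+O(n)$, the right side is the Lie derivative of $\beta^{ij}$ along $\beta^{kl}\omega_l$. At this point $\omega_l=0$ and $\partial_k\omega_l$ is antisymmetric, so the Lie derivative is
\begin{equation*}
-(\beta^{kj}\beta^{il}+\beta^{ik}\beta^{jl})\,\partial_k\omega_l=0 .
\end{equation*}
On the left side, the terms with $\dot\beta^{ij}$ vanish at the point, and those from $I$ lie in $I+O(n+1)$. What remains is
\begin{equation*}
\{\alpha^{ij}(N),H[M]\}-(N\leftrightarrow M)\ \in\ I+O(n).
\end{equation*}
We apply \eqref{reg} at order $n-2$. The leading part involves only the derivatives of $N$ and $M$ at the point, and these are arbitrary. So the leading part of $\alpha^{ij}$ obeys the hypothesis of (a).

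Promote the resulting $\chi^{ij}$ to a symmetric local tensor of order $n$, and subtract it from $\beta^{ij}$. By \eqref{reg}, Eq.~\eqref{Bn} then holds with remainder $O(n)$. The change in \eqref{An} is $D[\chi^{ij}\omega_j]=O(n+1)$. This completes the induction.

The passage from $n$ to $n+1$ changes $\cH$ by $O(n+1)$, $\beta^{ij}$ and $Q$ by $O(n)$, and the terms on the right of \eqref{Bn} by $O(n-1)$. Every order is therefore fixed after finitely many steps.\\

\paragraph*{\bf Results--}
We have proved the following statement.

\emph{For any smooth $f$ and $V$ there are formal series of local tensors on $U$,}
\begin{align}
\cH&=\cHs+\cH_3+\cH_4+\dots,\qquad\cH_n=O(n),\\
\beta^{ij}&=\big(\Omega-\tfrac13\Omega'\nabla^l\tau_l\big)q^{ij}+O(2),
\end{align}
\emph{such that, at every order and for arbitrary lapses and shifts, Eqs.~\eqref{DH} hold together with}
\begin{align}
\{H[N],H[M]\}&=D[\beta^{ij}\omega_j]\quad\text{modulo }I^2,\label{final}\\
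\{\beta^{ij},H[N]\}&=N\dot\beta^{ij}\quad\text{modulo }I.\label{cov}
\end{align}
\emph{The term $\cH_3$ is given by \eqref{cubic}, and every term of every $\cH_n$ contains $\tau_i$ or one of its derivatives.}

The constraints are thus first class at all orders. If the series is cut after $\cH_n$, the remainder in \eqref{final} is $O(n)$. By antisymmetry it vanishes for homogeneous lapses, so it has order $n+1$ when $\delta N$ is also counted as a perturbation. The result of \cite{CBGV} is the case $n=2$ with a flat background.

The only division in the construction is the one in \eqref{tau}. The counterterms are therefore smooth at $\Omega=0$, at the bounce and at the turning points of the field.

For the function \eqref{f} they have two further properties. First, the shift $b\to b+\pi/\lambda$ is a canonical transformation, generated by the volume, which preserves $\cHs$, $\cD_i$ and $\tau_i$. The whole construction can then be carried out with coefficients periodic in $b$, as expected of holonomies. Second, each step is smooth in $\lambda^2$ and linear in remainders which vanish for GR. The counterterms are therefore of order $\lambda^2$, and $\lambda\to0$ gives exactly the constraint of GR with $\beta^{ij}=q^{ij}$.

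Equation \eqref{cov} is the covariance condition of \cite{BD,BDD1}. The term $Q$ changes the structure functions only by multiples of the constraints, so it does not affect gauge transformations of solutions. With $\mathbf n=(\partial_t-N^i\partial_i)/N$, the transformation generated by $H[\xi]$ acts on solutions as \cite{BD,BDD1}
\begin{gather*}
\delta N=N\,\mathbf n(\xi),\qquad \delta\beta^{ij}=\xi\dot\beta^{ij},\\
\delta N^i=\beta^{ij}(\xi\partial_jN-N\partial_j\xi).
\end{gather*}
This is the Lie derivative along $\xi\mathbf n$ of
\begin{equation}
-\mathbf n\otimes\mathbf n+\beta^{ij}\,\partial_i\otimes\partial_j .
\end{equation}
This inverse metric is therefore a space-time tensor at every order. On the background it degenerates at $\Omega=0$, where the metric itself is singular \cite{BDD2}.

\paragraph*{Beyond the Mukhanov-Sasaki equations--}
The dynamics can be obtained without computing the $\cH_n$. For $|P|>P_0$, where $P_0$ may be chosen as small as we like, $\tau_i=\nabla_i\varphi/P$. On slices of constant $\varphi$ all counterterms then vanish, identically in $q_{ij}$, $\pi^{ij}$ and $P$. For $P>P_0$ we choose the gauge $\varphi=t$, which gives $N=1/P$, and solve $\cHs=0$ for $P$. The metric and its momentum evolve with
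\begin{equation}\label{red}
H_{\rm red}=-\int\sqrt{\frac{6f+R-\Omega\sigma^2}{\kappa}-2V(t)}\;+D[N^i].
\end{equation}
The expansion of \eqref{red} gives the equations of motion at every order.

For any $\varphi=\varphi(t)$, the corresponding first-order action is $\int dt\,d^3x\,N\sqrt q\,\mathcal L$, with
\begin{align}
\mathcal L={}&\frac1\kappa\Big[\sigma^{ij}k_{ij}-2bk-\tfrac12\Omega\sigma^2+3f+\tfrac12R\Big]\nonumber\\
&+X-V .\label{L}
\end{align}
Here $k_{ij}=(\partial_tq_{ij}-2\nabla_{(i}N_{j)})/2N$, and $P$ has been eliminated in favor of $X=(\partial_t\varphi)^2/2N^2$.

As an example, take a flat background in proper time and $q_{ij}=\bar p\,(e^h)_{ij}$, with $h_{ij}$ transverse and traceless. The variables $N$, $N^i$ and $b$ have no first-order perturbation, and their second-order values do not enter the cubic action. Eliminating $\sigma_{ij}$ where $\Omega\neq0$ gives
\begin{equation}
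S_{\rm T}=\frac1{2\kappa}\int dt\,d^3x\;\bar p^{3/2}\Big[\frac{\dot h_{ij}\dot h_{ij}}{4\Omega}+R\Big]
\end{equation}
up to quartic terms. The quadratic part yields the tensor equation of \cite{CBGV}. The three-graviton vertex comes from $R$ alone, and is that of GR.

\paragraph*{A covariant action--}
On flat backgrounds the linear theory also has a completion which involves no series in any slicing. Let $f$ be given by \eqref{f} and put $\rho=X+V$. Consider a flat background on an interval where $P\neq0$, $0<\rho<\rho_c$ and $\rho\neq\rho_c/2$. Define $b_*(\rho)$ by $3f(b_*)=\kappa\rho$, on the branch followed by this background. In \eqref{L} make the replacements
\begin{equation*}
\Omega\to\Omega_*,\qquad f\to f_*+f_*'(b-b_*)+\Omega_*(b-b_*)^2,
\end{equation*}
where a star means evaluation at $b_*$. The change is at least cubic in $b-b_*$ and $\sigma_{ij}$, which both vanish on the background. The background therefore remains a solution, and the quadratic action is unchanged.

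The new Lagrangian is quadratic in $b$ and $\sigma_{ij}$. It is stationary at $\sigma_{ij}=(k_{ij}-\frac13kq_{ij})/\Omega_*$ and $b-b_*=(2k-3f'_*)/6\Omega_*$, where the square bracket of \eqref{L} equals
\begin{equation*}
\frac{k_{ij}k^{ij}-k^2}{2\Omega_*}+\frac R2+\Big(\frac{f_*'}{\Omega_*}-2b_*\Big)k+3f_*-\frac{3f_*'^2}{4\Omega_*}.
\end{equation*}
We insert $\Omega_*=1-2\rho/\rho_c$ and $\frac34f_*'^2=\kappa\rho(1-\rho/\rho_c)$, and use the Gauss-Codazzi relation. Up to a boundary term the action becomes
\begin{align}
S=\int&d^4x\sqrt{-g}\,\bigg[\frac{{}^{(4)}\!R}{2\kappa}+X-V+\frac{\tan\vartheta-\vartheta}{\kappa\lambda}\,k\nonumber\\
&+\frac{\rho}{\rho_c-2\rho}\Big(\frac{k_{\mu\nu}k^{\mu\nu}-k^2}{\kappa}-\rho\Big)\bigg],\label{action}
\end{align}
where $\vartheta=2\lambda b_*$ obeys $\cos\vartheta=1-2\rho/\rho_c$. Here $g_{\mu\nu}$ is the Lorentzian metric built from $N$, $N^i$ and $q_{ij}$, $X=-\frac12g^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi$, and $k_{\mu\nu}$ is the extrinsic curvature of the surfaces of constant $\varphi$.

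The action \eqref{action} is generally covariant. It belongs to the quartic beyond-Horndeski class \cite{GLPV}, which has no Ostrogradsky mode \cite{LN}. In the stated range it admits the flat solutions of LQC, and its linear perturbations obey both Mukhanov-Sasaki equations of \cite{CBGV}. It differs from \eqref{L} at cubic order.\\

\paragraph*{\bf Conclusions--}
The deformed algebra of LQC extends beyond the linear approximation. Around every background with a non-constant scalar field, the Hamiltonian of \cite{CBGV} is the beginning of a local expansion which is anomaly-free and covariant at all orders. Non-Gaussianities and back-reaction can now be studied in this approach, starting from \eqref{red}.

The extension is not unique. Adding any local scalar of order three or more to $\cHs$ leaves the starting point of the induction unchanged. Closure alone therefore does not restrict the nonlinear couplings in the comoving gauge, and further input from the quantum theory is needed to select them.

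Some questions remain open. We have not shown that the series converges outside the comoving gauge, or that $Q$ can be made to vanish off shell. The proof does not apply when the background field is constant. Finally, the linear equations are unchanged, so they are still elliptic where $\Omega<0$. Whether perturbations stay small through that phase is a dynamical question, which the higher-order terms obtained here make it possible to address.

\end{document}
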